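# Necessary and sufficient conditions for conical square function estimates for degenerate elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-w^{-1}\operatorname{div}(wA\nabla)$, where $w\in A_2$ and $A$ is a bounded, complex, uniformly elliptic matrix. Chen, Martell and Prisuelos-Arribas gave sufficient conditions for the conical square functions of the heat and Poisson semigroups of $L$ to be bounded on $L^p(v\,dw)$, with $v\in A_\infty(w)$. We give conditions that are necessary and sufficient, for $1<p<\infty$ in the heat case and for $2\le p<\infty$ in the Poisson case. They involve only local solutions of $L^*h=0$ and $Lh=0$. As a consequence, in dimensions $n\le4$ these square functions are bounded on $L^2(\mathbb R^n)$ if and only if $w\in RH_2$. In every dimension we determine the power weights for which the $L^2(\mathbb R^n)$ estimates hold for all $A$. We also show that the upper exponent $p_+(L)^*$ of Auscher, Hofmann and Martell is not optimal in general.

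## 1. Introduction

The heat kernel of a divergence form operator with complex coefficients need not satisfy pointwise bounds, and the operators built from it may be bounded on $L^p$ only for a limited range of $p$. In the theory of Auscher [A], that range is described through the endpoints $p_\pm(L)$ of the interval where the heat semigroup is uniformly bounded. Conical square functions were treated in these terms in [AHM], and with Muckenhoupt weights in [MP].

Let $n\ge2$, let $w\in A_2$, and let $A$ be a bounded, measurable, complex $n\times n$ matrix with $\operatorname{Re}A(x)\xi\cdot\bar\xi\ge c_A|\xi|^2$ for some $c_A>0$. We consider the degenerate operator
$$L=L_w=-w^{-1}\operatorname{div}(wA\nabla).$$
Its local theory goes back to [FKS], its Kato problem was solved in [CR], and its $L^p$ theory was developed in [CMR]. The model conical square functions are
$$\mathcal S_{\rm H}f(x)=\Big(\iint_{|x-y|<t}|t^2Le^{-t^2L}f(y)|^2\frac{dw(y)\,dt}{t\,w(B(y,t))}\Big)^{1/2}$$
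and $\mathcal S_{\rm P}f$, in which $e^{-t\sqrt L}$ replaces $e^{-t^2L}$.

Chen, Martell and Prisuelos-Arribas [CMP] proved that the heat square functions are bounded on $L^p(v\,dw)$ when $p>p_-(L)$ and $v\in A_{p/p_-(L)}(w)$. For the Poisson square functions they need a further restriction, expressed through a Sobolev exponent of $p_+(L)$. Taking $v=w^{-1}$, they found that $\mathcal S_{\rm H}$ is bounded on $L^2(\mathbb R^n)$ if $w\in A_r\cap RH_{nr/2+1}$ for some $1\le r\le2$. For $w=|x|^{-\gamma}$ this means $-n<\gamma<\frac{2n}{n+2}$. For $\mathcal S_{\rm P}$ their main theorem also requires $\gamma>-4$, which their Remark 6.5 relaxes to $\gamma>-8$.

To our knowledge these conditions have not been improved. They are the ones used in [P], and the threshold $\frac{2n}{n+2}$ appears for related estimates in [CMR], [ACMP] and, in the second order case, [Z]. For $w=1$, the upper exponent $p_+(L)^*$ of [AHM] is also the one used in [AE]. Its optimality was left open in [AHM, Theorem 3.1].

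We replace these sufficient conditions by characterizations, which are stated in Section 3. The following theorem collects their consequences in $L^2(\mathbb R^n)$.

**Theorem 1.1.** *Let $w\in A_2$ and let $A$ be as above.*

*(a) If $n\le4$, each of $\mathcal S_{\rm H}$ and $\mathcal S_{\rm P}$ is bounded on $L^2(\mathbb R^n)$ if and only if $w\in RH_2$.*

*(b) If $n\ge5$ and $w\in RH_{n/2}$, then $\mathcal S_{\rm H}$ is bounded on $L^2(\mathbb R^n)$. So is $\mathcal S_{\rm P}$ if also $w\in A_{1+8/n}$. The exponent $n/2$ cannot be lowered, even for $w\in A_1$.*

*(c) Let $w=|x|^{-\gamma}$ with $-n<\gamma<n$. Then $\mathcal S_{\rm H}$ is bounded on $L^2(\mathbb R^n)$ for every $A$ if and only if $\gamma<n/2$ and $\gamma\le2$. For $\mathcal S_{\rm P}$ the same holds with the additional condition $\gamma\ge-8$.*

Several ideas come from earlier work.

- Characterizing an estimate by a reverse Hölder inequality for local solutions is an idea of Shen [S1]. In [S2] he did this for an individual $A_1$ weight, for $W^{1,2}$ estimates, and we use Gehring's lemma as he does there.
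- Lemma 4.6 is a version of the sawtooth argument of [FS] and [HM].
- Lemma 4.5 is a Runge property of the kind found for the fractional Laplacian in [DSV] and [GSU]. Its proof is a quantitative form of the argument by moments of the heat semigroup in [FGKU].
- The hypotheses of Theorem 3.3 are balance conditions in the sense of [CW].
- The counterexamples are weighted versions of Frehse's example [F], which was applied to $p_\pm(L)$ in [HMM].

Section 2 contains the background and Section 3 the main results. In Section 4 we develop the tools, chiefly a way of passing estimates between solutions and the semigroups. The main results are proved in Section 5. Section 6 treats unweighted estimates and proves Theorem 1.1.

## 2. Preliminaries

### 2.1. Weights

Throughout, $1<p<\infty$, $w\in A_2$, $v\in A_\infty(w)$ and $d\mu=v\,dw$. The classes $A_p(w)$ are defined with $dw$ in place of $dx$. Both $w$ and $\mu$ are doubling. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(w)$, and
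$$\langle F\rangle_E=\frac1{w(E)}\int_EF\,dw,\qquad \langle F\rangle^\mu_E=\frac1{\mu(E)}\int_EF\,d\mu,\qquad [F]_E=\langle|F|^2\rangle_E^{1/2}.$$
Cubes are open, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\mathcal D_k(Q)$ is the family of its dyadic subcubes of side $2^{-k}\ell(Q)$. For $R\in\mathcal D_k(Q)$,
$$\frac{w(R)}{w(Q)}\gtrsim2^{-knr}\ \text{ if }w\in A_r,\qquad \frac{w(R)}{w(Q)}\lesssim2^{-kn/s'}\ \text{ if }w\in RH_s.\tag{2.1}$$

Let $\mathcal M^w$ and $\mathcal M^\mu$ be the Hardy–Littlewood operators of $w$ and $\mu$. We use three standard facts.

- $\mathcal M^w$ is bounded on $L^p(\mu)$ if $v\in A_p(w)$.
- $\mathcal M^\mu$ is bounded on $L^a(\mu;L^b(dt/t))$ for $1<a,b<\infty$ (the Fefferman–Stein inequality, see [GLY]).
- Gehring's lemma [BB, Theorem 3.22] holds for $\mu$ and for $w$. Let $s,\kappa>1$ and $0\le F\in L^1(2Q,\mu)$. If $(\langle F^s\rangle^\mu_R)^{1/s}\lesssim\langle F\rangle^\mu_{\kappa R}$ whenever $\kappa R\subset2Q$, then $(\langle F^{s_1}\rangle_Q^\mu)^{1/s_1}\lesssim\langle F\rangle^\mu_{2Q}$ for some $s_1>s$.

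Constants depend only on $n$, the ellipticity bounds, the characteristics of the weights, the fixed exponents, and the constants in the hypotheses. None of these changes under translations, dilations, or multiplication of the weights by constants. We may therefore assume that a given cube is *normalized*, meaning that $Q=(-\frac12,\frac12)^n$ and $w(Q)=\mu(Q)=1$.

### 2.2. Degenerate elliptic operators

The operator $L$ is injective and maximal accretive in $L^2(w)$, and $L^*$ is the operator associated with $A^*$. Everything in this subsection applies to both. We call $h$ *$L$-harmonic* in a cube $\Omega$ if $h\in L^2(\Omega,w)\cap H^1_{\rm loc}(\Omega,w)$ and $Lh=0$ weakly in $\Omega$.

By [FKS] (see also [CMR, Theorem 2.1]), there are $r_1<2<r_2$ such that
$$\langle|u-\langle u\rangle_Q|^{r_2}\rangle_Q^{1/r_2}\lesssim\ell(Q)\langle|\nabla u|^{r_1}\rangle_Q^{1/r_1}.\tag{2.2}$$
The average $\langle u\rangle_Q$ may be omitted if $u\in H^1_0(Q,w)$. Combine this with Caccioppoli's inequality, Gehring's lemma, and the usual lowering of the exponent in reverse Hölder inequalities [HKM, Lemma 3.38]. We obtain $\delta>0$ such that every $h$ that is $L$-harmonic in $2Q$ satisfies
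$$[h]_Q\lesssim\langle|h|\rangle_{2Q},\qquad \ell(Q)\langle|\nabla h|^{2+\delta}\rangle_Q^{1/(2+\delta)}\lesssim[h]_{2Q}.\tag{2.3}$$

For $j\ge0$, the families $T_s=(sL)^je^{-sL}$ and $T_s=\sqrt s\,\nabla(sL)^je^{-sL}$ satisfy the Gaffney estimates [CR, CMR]
$$\|\mathbf 1_FT_s(\mathbf 1_Ef)\|\lesssim e^{-c\,d(E,F)^2/s}\|f\|.\tag{2.4}$$
These also hold for complex times in closed subsectors of the sector of analyticity.

For $\sigma>0$, let $\Psi_\sigma$ be the class of functions $\varphi$, holomorphic in $\operatorname{Re}z>0$, such that $|\varphi(z)|\lesssim|z|^\sigma e^{-c|z|^{1/2}}$ on each sector $|\arg z|\le\vartheta<\pi/2$. For such $\varphi$ one has $\varphi(L)=\int_\Gamma e^{-zL}k(z)\,dz$, where $\Gamma$ consists of two rays and $|k(z)|\lesssim(1+|z|)^{-\sigma-1}$ (see [A]). Thus (2.4) gives
$$\|\mathbf 1_F\varphi(t^2L)(\mathbf 1_Ef)\|\lesssim(1+d(E,F)/t)^{-2\sigma}\|f\|.\tag{2.5}$$
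If moreover $\int_0^\infty\varphi(s^2)\frac{ds}s=1$, then $f=\int_0^\infty\varphi(s^2L)f\frac{ds}s$ as an improper integral in $L^2(w)$.

### 2.3. Conical square functions

For a function $F(y,t)$ and $\alpha>0$, set
$$\mathcal A_\alpha F(x)=\Big(\int_0^\infty[F(\cdot,t)]^2_{B(x,\alpha t)}\frac{dt}t\Big)^{1/2},\qquad\mathcal A=\mathcal A_1.$$
The heat square functions are
$$\mathcal S_{m,\rm H}f=\mathcal A\big((t^2L)^me^{-t^2L}f\big),\qquad m\ge1,$$
$$\mathrm G_{m,\rm H}f=\mathcal A\big(t\nabla_y(t^2L)^me^{-t^2L}f\big),\qquad\mathcal G_{m,\rm H}f=\mathcal A\big(t\nabla_{y,t}(t^2L)^me^{-t^2L}f\big),\qquad m\ge0.$$
The Poisson square functions $\mathcal S_{K,\rm P}$ ($K\ge1$) and $\mathrm G_{K,\rm P}$, $\mathcal G_{K,\rm P}$ ($K\ge0$) are defined in the same way from $(t^2L)^Ke^{-t\sqrt L}f$. By doubling, all of these are pointwise comparable to the ones in [CMP]. In particular, we identify $\mathcal S_{\rm H}$ with $\mathcal S_{1,\rm H}$ and $\mathcal S_{\rm P}$ with $\mathcal S_{1,\rm P}$. We also put $\mathcal S_\psi f=\mathcal A(\psi(t^2L)f)$. *Bounded on $L^p(\mu)$* means that the estimate holds for $f\in L^\infty_c$.

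We need four results from [CMP], namely Propositions 4.9 and 4.23(a), Theorem 3.3 and Lemma 5.29. Here $f\in L^2(w)$ and $F\in L^2_{\rm loc}(\mathbb R^{n+1}_+,dw\,dt)$. First, for some $d>0$,
$$\|\mathcal A_\alpha F\|_{L^p(\mu)}\lesssim\alpha^d\|\mathcal AF\|_{L^p(\mu)},\qquad\alpha\ge1.\tag{2.6}$$
Second, with $\mathcal CF(x)=\sup_{B\ni x}\big\langle\mathcal A(F\mathbf 1_{t<r_B})^{1/4}\big\rangle_B^4$, where $r_B$ is the radius of the ball $B$,
$$\|\mathcal AF\|_{L^p(\mu)}\lesssim\|\mathcal CF\|_{L^p(\mu)}.\tag{2.7}$$
Third,
$$\|\mathcal S_{m,\rm H}f\|_{L^p(\mu)}+\|\mathcal G_{m,\rm H}f\|_{L^p(\mu)}\lesssim\|\mathcal S_{\rm H}f\|_{L^p(\mu)},\qquad m\ge1.\tag{2.8}$$
Fourth, with $\mathfrak G_Kf=\mathcal A\big((t^2L)^K(e^{-t\sqrt L}-e^{-t^2L})f\big)$,
$$\|\mathcal G_{K,\rm P}f\|_{L^p(\mu)}\lesssim\|\mathcal S_{\rm H}f\|_{L^p(\mu)}+\|\mathcal G_{K,\rm H}f\|_{L^p(\mu)}+\|\mathfrak G_Kf\|_{L^p(\mu)}.\tag{2.9}$$

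We add one observation. With $s=t/\sqrt2$,
$$(t^2L)^{m+1}e^{-t^2L}=2^{m+1}\big(A^*s\nabla e^{-s^2L^*}\big)^*\,s\nabla(s^2L)^me^{-s^2L}.$$
Decomposing into annuli and using (2.4) and (2.6), we obtain
$$\|\mathcal S_{m+1,\rm H}f\|_{L^p(\mu)}\lesssim\|\mathrm G_{m,\rm H}f\|_{L^p(\mu)},\qquad m\ge0.\tag{2.10}$$

## 3. Main results

We introduce two conditions on the triple $(L,v,p)$.

**Condition $(\mathrm H_p)$.** There is $C$ such that, for every cube $Q$ and every $h$ that is $L^*$-harmonic in $3Q$,
$$\big\langle|h|^{p'}v^{1-p'}\big\rangle_Q^{1/p'}\,\langle v\rangle_Q^{1/p}\le C[h]_{3Q}.$$

**Condition $(\mathrm P_{p,K})$.** There are $C$ and $0\le\theta<2K+1$ such that, for every cube $Q$, every $k\ge0$, and every $h$ that is $L$-harmonic in $3Q$,
$$\Big(\sum_{R\in\mathcal D_k(Q)}\frac{\mu(R)}{\mu(Q)}[h]_R^p\Big)^{1/p}\le C2^{k\theta}[h]_{3Q}.$$

Taking $h=1$ shows that $(\mathrm H_p)$ implies $v\in A_p(w)$. If $A$ is real, solutions are locally bounded, so $(\mathrm H_p)$ is equivalent to $v\in A_p(w)$ and $(\mathrm P_{p,K})$ always holds.

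**Theorem 3.1.** *Let $w\in A_2$, $v\in A_\infty(w)$ and $1<p<\infty$. The following are equivalent.*

*(a) One of the square functions $\mathcal S_{m,\rm H}$, $\mathrm G_{m,\rm H}$, $\mathcal G_{m,\rm H}$ is bounded on $L^p(v\,dw)$.*

*(b) All of them are bounded on $L^p(v\,dw)$.*

*(c) Condition $(\mathrm H_p)$ holds.*

*Moreover, $(\mathrm H_p)$ implies $(\mathrm H_{p_1})$ for some $1<p_1<p$.*

**Theorem 3.2.** *Let $w\in A_2$, $v\in A_\infty(w)$ and $1<p<\infty$. Let $\mathcal T$ be either $\mathcal S_{K,\rm P}$ with $K\ge1$, or $\mathcal G_{K,\rm P}$ with $K\ge0$.*

*(a) If $\mathcal T$ is bounded on $L^p(v\,dw)$, then $(\mathrm H_p)$ and $(\mathrm P_{p,K})$ hold.*

*(b) If $(\mathrm H_p)$ and $(\mathrm P_{\max\{p,2\},K})$ hold, then $\mathcal T$ and $\mathrm G_{K,\rm P}$ are bounded on $L^p(v\,dw)$.*

*In particular, for $p\ge2$, $\mathcal T$ is bounded if and only if $(\mathrm H_p)$ and $(\mathrm P_{p,K})$ hold.*

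For $p<2$ there is a gap between (a) and (b), which we do not close in general. There is no gap under the upper restriction imposed in [CMP, Theorem 3.2]. Under that restriction the Poisson square functions are controlled by the heat ones [CMP, Theorem 3.5], so $\mathcal T$ is bounded if and only if $(\mathrm H_p)$ holds.

The next result gives criteria that depend only on the weights. In it, $R$ ranges over all dyadic subcubes of all cubes $Q$.

**Theorem 3.3.** *(a) If $1<p\le2$, $v\in A_p(w)$ and*
$$\frac{\ell(R)}{\ell(Q)}\Big(\frac{w(R)}{w(Q)}\Big)^{1/2}\lesssim\Big(\frac{\mu(R)}{\mu(Q)}\Big)^{1/p},$$
*then $(\mathrm H_p)$ holds for every $A$.*

*(b) If $2\le p<\infty$ and*
$$\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{2K+2}\Big(\frac{\mu(R)}{\mu(Q)}\Big)^{1/p}\lesssim\Big(\frac{w(R)}{w(Q)}\Big)^{1/2},$$
*then $(\mathrm P_{p,K})$ holds for every $A$.*

## 4. Auxiliary results

### 4.1. Local estimates for the semigroup

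**Lemma 4.1.** *Let $Q$ be normalized and let $1\le\kappa_1<\kappa_2$.*

*(a) Let $g=h\mathbf 1_{\kappa_2Q}$, where $h$ is $L$-harmonic in $\kappa_2Q$. Then for $j\ge1$ and $s>0$,*
$$[L^je^{-sL}g]_{\kappa_1Q}\le C_je^{-c_j/s}\|g\|.$$
*If instead $g\in L^2(w)$ vanishes on $\kappa_2Q$, the same holds for all $j\ge0$.*

*(b) There is $\eta>0$ such that $[u]_{\kappa_1Q}\lesssim s^{-\eta}(\|u\|+s^2\|Lu\|)$ for $s\ge1$ and $u$ in the domain of $L$.*

*Proof.* The second assertion in (a) is (2.4), since negative powers of $s$ are absorbed by the exponential. For the first, take a smooth $\chi$, compactly supported in $\kappa_2Q$ and equal to $1$ on $\frac{\kappa_1+\kappa_2}2Q$. The part $(1-\chi)g$ is covered by the second assertion. Let $\phi\in L^2(w)$ be supported in $\kappa_1Q$, and put $V=(L^*)^{j-1}e^{-sL^*}\phi$. The equation for $h$ gives
$$\big(L^je^{-sL}(\chi h),\phi\big)=\int\big(hA\nabla\chi\cdot\overline{\nabla V}-\overline V\,A\nabla h\cdot\nabla\chi\big)\,dw.$$
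The support of $\nabla\chi$ is at positive distance from $\kappa_1Q$. By Caccioppoli's inequality and (2.4), the integral is $O\big((s^{1/2-j}+s^{1-j})e^{-c/s}\|g\|\|\phi\|\big)$. This proves (a).

For (b), Hölder's inequality and (2.2) on the cube $s\kappa_1Q$ give
$$[u]_{\kappa_1Q}\lesssim w(sQ)^{1/r_2-1/2}(\|u\|+s\|\nabla u\|).$$
Now $\|\nabla u\|^2\lesssim\|u\|\|Lu\|$, and $w(sQ)$ grows at least like a positive power of $s$. ∎

### 4.2. Growth of harmonic functions across scales

We treat two settings at once. Each consists of an operator, a function $a$ on cubes, and an exponent $q$.

- **Setting I:** the operator $L^*$, $a(R)=w(R)\mu(R)^{-1/p}$, and $q=p'$.
- **Setting II:** the operator $L$, $a(R)=\mu(R)^{1/p}$, and $q=p$.

In this subsection $L$ denotes the operator of the chosen setting, and "harmonic" refers to it. Define
$$N_k(u;Q)=\Big(\sum_{R\in\mathcal D_k(Q)}\frac{a(R)^q}{a(Q)^q}[u]_R^q\Big)^{1/q},$$
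$$\Theta_k=\sup\big\{N_k(h;Q):\ Q\text{ a cube},\ h\text{ harmonic in }3Q,\ [h]_{3Q}\le1\big\}.$$
Let $\bar N_k\le N_k$ be defined with $\langle|u|\rangle_R$ in place of $[u]_R$. For odd $\kappa$, let $N^\kappa_k(u;Q)=\sum_{Q'}N_k(u;Q')$, where $Q'$ runs over the translates of $Q$ that tile $\kappa Q$. Define $\bar N_k^\kappa$ likewise.

By definition, for $0\le j\le k$,
$$N_k(u;Q)^q=\sum_{R\in\mathcal D_j(Q)}\frac{a(R)^q}{a(Q)^q}N_{k-j}(u;R)^q.\tag{4.1}$$
By doubling, there is an integer $D\ge1$ such that
$$N_k(u;Q)\lesssim2^{kD}[u]_Q,\qquad\Big(\sum_{R\in\mathcal D_k(Q)}\frac{a(R)^q}{a(Q)^q}[u]_{\kappa R}^q\Big)^{1/q}\lesssim N_k^\kappa(u;Q).\tag{4.2}$$
The second inequality also holds with $L^1$ averages. So if $h$ is harmonic in $3Q$, then (2.3) and (4.1) give
$$N_k(h;Q)\lesssim\bar N^3_k(h;Q),\qquad N_{k+j}(h;Q)\lesssim\Theta_jN_k^3(h;Q).\tag{4.3}$$

The factor $3$ in the definition of $\Theta_k$ is unimportant. For fixed $k$ and $\kappa$:
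$$\text{if }N_k(h;Q)\le B[h]_{\kappa Q}\text{ for all }Q\text{ and all }h\text{ harmonic in }\kappa Q,\text{ then }\Theta_k\le C_\kappa B.\tag{4.4}$$
To see this, choose $j=j(\kappa)$ with $\kappa R\subset3Q$ for all $R\in\mathcal D_j(Q)$, and use $N_k\lesssim N_{k+j}$ together with (4.1). From (4.3) and (4.4) we get
$$\Theta_{j+k}\le C_0\Theta_j\Theta_k.\tag{4.5}$$

In Setting II, condition $(\mathrm P_{p,K})$ says that $\Theta_k\lesssim2^{k\theta}$ for some $\theta<2K+1$. In Setting I, put
$$N_\infty(u;Q)=\langle|u|^{p'}v^{1-p'}\rangle_Q^{1/p'}\langle v\rangle_Q^{1/p}=\langle v\rangle_Q\big(\langle|u/v|^{p'}\rangle^\mu_Q\big)^{1/p'}.$$
By duality, $N_\infty(u;Q)$ is the supremum of $|\langle f\bar u\rangle_Q|$ over bounded $f$ with $\langle|f|^p\rangle_Q^\mu\le1$.

**Lemma 4.2.** *In Setting I, $\bar N_k(u;Q)\le N_\infty(u;Q)\le\liminf_jN_j(u;Q)$ for $u\in L^2(Q,w)$. Moreover, $(\mathrm H_p)$ holds if and only if $\sup_k\Theta_k<\infty$.*

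*Proof.* We have $a(R)^{p'}=\mu(R)\langle v\rangle_R^{-p'}$ and $\langle|u|\rangle_R=\langle v\rangle_R\langle|u/v|\rangle^\mu_R$. The first inequality is therefore Hölder's. The second follows from Lebesgue differentiation and Fatou's lemma, and it shows that $\sup_k\Theta_k<\infty$ implies $(\mathrm H_p)$. The converse follows from the first inequality, (4.3) and (4.4). ∎

Let $X_m(Q)$ be the space of $u$ such that $u,Lu,\dots,L^mu$ belong to $L^2(7^mQ,w)$, where $L$ is applied in the weak sense in $7^mQ$. Its norm is
$$\|u\|_{X_m(Q)}=\sum_{i=0}^m\ell(Q)^{2i}[L^iu]_{7^mQ}.$$
It is complete by Caccioppoli's inequality. We write
$$X(Q)=X_D(Q),\qquad Q^*=7^DQ,\qquad\Theta_k^*(\theta)=\max_{0\le j\le k}2^{-j\theta}\Theta_j.$$
The next lemma transfers bounds from harmonic functions to all of $X(Q)$. It will be important that the estimate is linear in $\Theta_k^*(\theta)$.

**Lemma 4.3.** *Let $\theta\ge0$ and assume that $\Theta_k\lesssim2^{k(\theta+1)}$. Then, for all $k$, $Q$ and $u\in X(Q)$,*
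$$N_k(u;Q)\lesssim2^{k\theta}\,\Theta_k^*(\theta)\,\|u\|_{X(Q)}.$$
*In particular, if $\Theta_k\lesssim2^{k\theta}$, then $N_k(u;Q)\lesssim2^{k\theta}\|u\|_{X(Q)}$.*

*Proof.* Let $u\in X_1(Q)$ and $g=Lu$. For each dyadic subcube $R$ of $Q$, the Lax–Milgram lemma and (2.2) give $z_R\in H^1_0(3R,w)$ with
$$Lz_R=g\ \text{ in }3R,\qquad[z_R]_{3R}\lesssim\ell(R)^2[g]_{3R}.$$
If $\widehat R$ is the parent of $R$, then $3R\subset3\widehat R\subset7R$. Hence $z_{\widehat R}-z_R$ is harmonic in $3R$, and $[z_{\widehat R}-z_R]_{3R}\lesssim\ell(R)^2[g]_{7R}$.

On a cube $R_k\in\mathcal D_k(Q)$ with ancestors $Q=R_0\supset\dots\supset R_k$, write
$$u=(u-z_Q)+\sum_{j=1}^k(z_{R_{j-1}}-z_{R_j})+z_{R_k}.$$
The first term is harmonic in $3Q$. We estimate the $j$-th term of the sum using (4.1), the definition of $\Theta_{k-j}$, and (4.2). For the last term we use (4.2) and $\Theta_0\ge1$. This gives
$$N_k(u;Q)\lesssim\Theta_k[u]_{3Q}+\ell(Q)^2\sum_{j=0}^k4^{-j}\Theta_{k-j}N^7_j(Lu;Q).\tag{4.6}$$

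We now prove by induction that, for $0\le m\le D-1$,
$$N_k(u;Q)\lesssim2^{k(\theta+D-m)}\|u\|_{X_m(Q)}.$$
The case $m=0$ is (4.2). Assume the estimate for $m$ and put $\sigma=\theta+D-m-1$. Applied to $Lu$ on the cubes tiling $7Q$, it gives $\ell(Q)^2N_j^7(Lu;Q)\lesssim2^{j(\sigma+1)}\|u\|_{X_{m+1}(Q)}$. Then (4.6) yields
$$N_k(u;Q)\lesssim2^{k\sigma}\Theta_k^*(\sigma)\|u\|_{X_{m+1}(Q)}\sum_{j\ge0}2^{-j}.$$
If $m+1<D$, then $\sigma\ge\theta+1$, so $\Theta_k^*(\sigma)\lesssim1$ and the induction continues. If $m+1=D$, this is the statement of the lemma. ∎

The following lemma goes in the opposite direction.

**Lemma 4.4.** *Let $\theta\ge0$. Suppose that for every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For all $Q$, all $k$, and all $h$ harmonic in $4Q^*$ with $[h]_{4Q^*}\le1$, there is $u\in X(Q)$ such that*
$$\|h-u\|_{X(Q)}\le\varepsilon,\qquad\bar N_k(u;Q)\le C_\varepsilon2^{k\theta}.$$
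*Then $\Theta_k\lesssim2^{k\theta}$.*

*Proof.* By (4.2), $\Theta_k\lesssim2^{k(\theta+D)}$. So it suffices to show, for $\sigma\ge\theta$, that $\Theta_k\lesssim2^{k(\sigma+1)}$ implies $\Theta_k\lesssim2^{k\sigma}$. For $h$ and $u$ as in the statement, Lemma 4.3 gives
$$\bar N_k(h;Q)\le\bar N_k(u;Q)+N_k(h-u;Q)\le2^{k\sigma}\big(C_\varepsilon+C\varepsilon\,\Theta_k^*(\sigma)\big).$$
Given $h$ harmonic in $5Q^*$, apply this on each cube tiling $3Q$. By (4.3) and (4.4),
$$2^{-k\sigma}\Theta_k\le C'C_\varepsilon+C'\varepsilon\,\Theta_k^*(\sigma),$$
where $C'$ is independent of $k$ and $\varepsilon$. The right side is nondecreasing in $k$, so the left side may be replaced by the finite quantity $\Theta_k^*(\sigma)$. Take $\varepsilon=1/(2C')$ and absorb the last term. ∎

### 4.3. Approximation by Poisson extensions

Here we work in Setting II. Fix $K$ and put $\beta=2K+1$. If $\mathcal T=\mathcal S_{K,\rm P}$, let $\psi(z)=z^Ke^{-\sqrt z}$. If $\mathcal T=\mathcal G_{K,\rm P}$, let $\psi(z)=(2K-\sqrt z)z^Ke^{-\sqrt z}$, which corresponds to the $t$-derivative. In both cases $\mathcal S_\psi f\le\mathcal Tf$.

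The subordination formula $e^{-t\sqrt L}=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}s^{-3/2}e^{-sL}\,ds$ gives
$$c_\psi t^{-\beta}\psi(t^2L)f=\int_0^\infty\rho(t^2/s)\,s^{-3/2}L^Ke^{-sL}f\,ds\tag{4.7}$$
with a constant $c_\psi>0$. Here $\rho(\tau)=e^{-\tau/4}$ in the first case and $\rho(\tau)=(1-\frac\tau{2\beta})e^{-\tau/4}$ in the second. In both cases $|\rho(\tau)-1|\lesssim\tau$.

**Lemma 4.5.** *For every $\varepsilon>0$ there are $C_\varepsilon,t_\varepsilon>0$ with the following property. Let $Q$ be normalized, and let $h$ be $L$-harmonic in $4Q^*$ with $[h]_{4Q^*}\le1$. Then there is $f\in L_c^\infty$ with $\|f\|_{L^p(\mu)}\le C_\varepsilon$ and*
$$\|h-c_\psi t^{-\beta}\psi(t^2L)f\|_{X(Q)}\le\varepsilon\qquad\text{for all }0<t\le t_\varepsilon.$$

*Proof.* Write $X=X(Q)$. For $f\in L^2(w)$ vanishing on $2Q^*$, define
$$\mathcal Hf=\int_0^\infty s^{-3/2}L^Ke^{-sL}f\,ds.$$
By Lemma 4.1(a) and (4.7), the integral converges in $X$, and
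$$\|\mathcal Hf\|_X\lesssim\|f\|,\qquad\|c_\psi t^{-\beta}\psi(t^2L)f-\mathcal Hf\|_X\lesssim t^2\|f\|.\tag{4.8}$$
It is therefore enough to approximate $h$ by $\mathcal Hf$, with $f$ vanishing on $2Q^*$ and with uniform bounds on the size and support of $f$. None of the parameters chosen below depends on $h$.

Let $g=h\mathbf 1_{4Q^*}$ and $V(s)=Le^{-sL}g$. By Lemma 4.1(a), for all $j\ge0$,
$$\|L^jV(s)\|_X+[L^jV(s)]_{2Q^*}\le C_je^{-c_j/s}.\tag{4.9}$$

*Step 1.* On $Q^*$ we have $h-\int_0^TV(s)\,ds=e^{-TL}g$. By Lemma 4.1(b), its norm in $X$ is $O(T^{-\eta/2})$. Fix $T$ so that this norm is at most $\varepsilon/5$.

*Step 2.* By the completeness of the Laguerre polynomials, polynomials are dense in $L^1\big((0,\infty),\sigma^{K-1/2}e^{-c_0\sigma}d\sigma\big)$. We approximate the bounded function $\sigma^{-K-3/2}\mathbf 1_{\sigma>1/T}$ and substitute $\sigma=1/s$. This gives a polynomial $P_1$ with
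$$C_0\int_0^\infty\big|\mathbf 1_{(0,T)}(s)-s^{-K-3/2}P_1(1/s)\big|\,e^{-c_0/s}\,ds\le\varepsilon/5,$$
where $c_0$ and $C_0$ now denote the constants in (4.9) for $j=0$.

Since $L^jV=(-1)^jV^{(j)}$, integration by parts gives
$$\int_0^\infty s^{-3/2}L^jV(s)\,ds=\gamma_j\int_0^\infty s^{-3/2-j}V(s)\,ds\quad\text{in }X,\qquad\gamma_j\ne0.$$
The boundary terms vanish by (4.9). Hence there is a polynomial $P_2$ such that
$$U:=\int_0^\infty s^{-3/2}L^KP_2(L)V(s)\,ds=\int_0^\infty s^{-K-3/2}P_1(1/s)V(s)\,ds.$$
By (4.9), $\|h-U\|_X\le2\varepsilon/5$.

*Step 3.* For $0<\tau<1$, put $f_1=P_2(L)V(\tau)$ and $f_2=f_1\mathbf 1_{\mathbb R^n\setminus2Q^*}$. In this step constants may depend on $P_2$. For some $M$ we have $\|f_1\|+\|\nabla f_1\|\lesssim\tau^{-M}$, and (4.9) gives $\|f_1-f_2\|\lesssim e^{-c/\tau}$. Since $e^{-sL}f_1=P_2(L)V(s+\tau)$,
$$\begin{aligned}U-\mathcal Hf_2={}&\int_0^\tau s^{-3/2}L^KP_2(L)V(s)\,ds-\int_0^\tau s^{-3/2}L^Ke^{-sL}f_2\,ds\\&+\int_\tau^\infty s^{-3/2}L^KP_2(L)\big(V(s)-V(s+\tau)\big)\,ds+\int_\tau^\infty s^{-3/2}L^Ke^{-sL}(f_1-f_2)\,ds.\end{aligned}$$
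By (4.9) and Lemma 4.1(a), the first two terms are $O(\tau^{-M}e^{-c/\tau})$ in $X$. By (4.9) and the mean value inequality, the third is $O\big(\tau\int_0^\infty s^{-3/2}e^{-c/s}ds\big)=O(\tau)$. The fourth is $O(\tau^{-K-D-1/2}e^{-c/\tau})$. Fix $\tau$ so that $\|U-\mathcal Hf_2\|_X\le\varepsilon/5$.

*Step 4.* Take a large even integer $\kappa$, and tile $\kappa Q^*\setminus2Q^*$ by congruent cubes $J$ of small side $\ell$. Let $f=\sum_J\langle f_1\rangle_J\mathbf 1_J$. By (2.2),
$$\|f-f_2\|\lesssim\ell\|\nabla f_1\|+\|f_1\mathbf 1_{\mathbb R^n\setminus\kappa Q^*}\|.$$
By (2.4), the last term tends to $0$ as $\kappa\to\infty$, uniformly in $h$. Fix $\kappa$ and $\ell$ so that $\|\mathcal H(f-f_2)\|_X\le\varepsilon/5$. By doubling, $\|f\|_\infty$, $\|f\|$ and $\|f\|_{L^p(\mu)}$ are at most $C_\varepsilon$. Finally, (4.8) provides $t_\varepsilon$. ∎

### 4.4. Control by a non-tangential maximal function

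Let $\mathcal Nf(x)=\sup_{t>0}[e^{-t^2L}f]_{B(x,3t)}$.

**Lemma 4.6.** *If $v\in A_p(w)$ and $f\in L^2(w)$, then $\|\mathrm G_{0,\rm H}f\|_{L^p(\mu)}\lesssim\|\mathcal Nf\|_{L^p(\mu)}$.*

*Proof.* Put $U(t)=e^{-t^2L}f$. Fix a ball $B$ of radius $r$, and let $Y=\mathcal A(t\nabla U\,\mathbf 1_{t<r})$. For $\lambda>0$ let $E=\{x\in B:\mathcal Nf(x)\le\lambda\}$. We claim that
$$\int_EY^2\,dw\lesssim\lambda^2w(B).\tag{4.10}$$
Assume $E\neq\emptyset$ and write $d_E(y)=d(y,E)$. Let $\chi(y,t)=\phi(d_E(y)/t)$, where $\phi$ is Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$$\frac d{dt}\int\chi^2|U|^2dw=2\int\chi\,\partial_t\chi\,|U|^2dw-4t\operatorname{Re}\int A\nabla U\cdot\nabla(\chi^2\overline U)\,dw.$$
We have $|\partial_t\chi|+|\nabla\chi|\lesssim t^{-1}\mathbf 1_{\{t\le d_E\le2t\}}$. By ellipticity and Young's inequality, for $0<\tau<r$,
$$\int_\tau^r\!\!\int\chi^2|t\nabla U|^2\,dw\frac{dt}t\lesssim\int_{\{d_E\le2\tau\}}|U(\tau)|^2dw+\int_0^r\!\!\int_{\{t\le d_E\le2t\}}|U(t)|^2dw\frac{dt}t.$$

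If $d_E(y)\le2t$, then $B(y,t/2)\subset B(x,3t)$ for some $x\in E$, and so $[U(t)]_{B(y,t/2)}\lesssim\lambda$. Cover each set on the right by such balls with bounded overlap. The right side is then at most a constant times
$$\lambda^2w(4B)+\lambda^2\int_0^rw\big(\{t/2\le d_E\le3t\}\big)\frac{dt}t\lesssim\lambda^2w(B).$$
Letting $\tau\to0$ and using Fubini's theorem, we obtain (4.10).

Let $m=\langle\mathcal Nf\rangle_B$, which we may assume is finite and positive. For $s\ge m$, apply Chebyshev's inequality and (4.10) with $\lambda=\sqrt{ms}$. This gives
$$w(\{x\in B:Y(x)>s\})\lesssim(m/s)^{1/2}w(B).$$
Hence $\langle Y^{1/4}\rangle_B^4\lesssim m$, and so $\mathcal C(t\nabla U)\lesssim\mathcal M^w(\mathcal Nf)$. The lemma follows from (2.7). ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 3.1: sufficiency

Assume $(\mathrm H_p)$, and let $h$ be $L^*$-harmonic in $3Q$. If $6R\subset2Q$, then $(\mathrm H_p)$ and (2.3) give
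$$\big(\langle|h/v|^{p'}\rangle_R^\mu\big)^{1/p'}\lesssim\frac{[h]_{3R}}{\langle v\rangle_R}\lesssim\frac{\langle|h|\rangle_{6R}}{\langle v\rangle_{6R}}=\langle|h/v|\rangle^\mu_{6R}.$$
By Gehring's lemma for $\mu$, there is $1<p_1<p$ such that
$$\big(\langle|h/v|^{p_1'}\rangle_Q^\mu\big)^{1/p_1'}\lesssim\langle|h/v|\rangle^\mu_{2Q}\lesssim[h]_{3Q}/\langle v\rangle_Q.$$
This is $(\mathrm H_{p_1})$.

We now work in Setting I with $p_1$ in place of $p$. Lemma 4.2 and Lemma 4.3 with $\theta=0$ give $N_\infty(u;Q)\lesssim\|u\|_{X(Q)}$. That is,
$$|\langle f\bar u\rangle_Q|\lesssim\big(\langle|f|^{p_1}\rangle^\mu_Q\big)^{1/p_1}\|u\|_{X(Q)}.\tag{5.1}$$
Fix $x$ and $t$, and let $g$ be supported in $B=B(x,3t)$ with $[g]_B=1$. Tile $\mathbb R^n$ by cubes $Q$ of side $t$ and put $u=e^{-t^2L^*}g$. By (2.4) and doubling, $\|u\|_{X(Q)}\lesssim e^{-c\,d(x,Q)^2/t^2}$. For $f\in L^\infty_c$, (5.1) and doubling then give
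$$|(e^{-t^2L}f,g)|\le\sum_Qw(Q)|\langle f\bar u\rangle_Q|\lesssim w(B)\,\mathcal M^\mu(|f|^{p_1})(x)^{1/p_1}.$$
Thus $\mathcal Nf\lesssim\mathcal M^\mu(|f|^{p_1})^{1/p_1}$, and $\mathcal N$ is bounded on $L^p(\mu)$.

Since $v\in A_p(w)$, Lemma 4.6 shows that $\mathrm G_{0,\rm H}$ is bounded. By (2.10), so is $\mathcal S_{\rm H}$. The remaining square functions are bounded by (2.8) and the pointwise inequalities $\mathcal G_{0,\rm H}\le\mathrm G_{0,\rm H}+2\mathcal S_{\rm H}$ and $\mathrm G_{m,\rm H}\le\mathcal G_{m,\rm H}$. This proves (c) ⇒ (b) and the last assertion of the theorem.

### 5.2. Proof of Theorem 3.1: necessity

The implication (b) ⇒ (a) is trivial. If (a) holds, then by (2.10) and $\mathrm G_{m,\rm H}\le\mathcal G_{m,\rm H}$, some $\mathcal S_{m,\rm H}$ is bounded. So (c) follows from the next proposition.

**Proposition 5.1.** *Let $\psi\in\Psi_\sigma$, $\sigma>0$, be real on $(0,\infty)$ and not identically zero. If $\mathcal S_\psi$ is bounded on $L^p(\mu)$, then $(\mathrm H_p)$ holds.*

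*Proof.* By Lemma 4.2, it suffices to verify the hypothesis of Lemma 4.4 in Setting I with $\theta=0$. Let $Q$ be normalized, let $h$ be $L^*$-harmonic in $4Q^*$ with $[h]_{4Q^*}\le1$, and put $g=h\mathbf 1_{4Q^*}$. Let $M\ge2$ be an integer to be fixed below. Set $\tilde\psi(z)=c\,z^Me^{-z}\psi(z)$, with $c$ chosen so that $\int_0^\infty(\psi\tilde\psi)(s^2)\frac{ds}s=1$. Then
$$g=\int_0^\infty W_s\frac{ds}s,\qquad W_s=(\psi\tilde\psi)(s^2L^*)g.$$

For $s\ge1$, Lemma 4.1(b) gives $\|W_s\|_{X(Q)}\lesssim s^{-\eta}$. For $s\le1$ and $0\le i\le D$, write
$$(L^*)^iW_s=s^{-2i}\varphi_i(s^2L^*)V_s,\qquad V_s=s^2L^*e^{-s^2L^*}g,$$
where $\varphi_i(z)=cz^{M+i-1}\psi(z)^2$ belongs to $\Psi_{M+i-1}$. We have $\|V_s\|\lesssim1$, and $[V_s]_{2Q^*}\lesssim e^{-c/s^2}$ by Lemma 4.1(a). Splitting $V_s$ into its parts inside and outside $2Q^*$ and using (2.5), we get
$$[(L^*)^iW_s]_{Q^*}\lesssim s^{-2i}\big(e^{-c/s^2}+s^{2(M+i-1)}\big)\lesssim s^2.$$
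So there are $0<\tau<1<T$, depending on $\varepsilon$ but not on $h$, such that $u=\int_\tau^TW_s\frac{ds}s$ satisfies $\|h-u\|_{X(Q)}\le\varepsilon$.

It remains to bound $N_\infty(u;Q)$, which dominates every $\bar N_k(u;Q)$. Let $f\in L^\infty$ be supported in $Q$, with $\|f\|_{L^p(\mu)}\le1$. Then
$$(f,u)=\int_\tau^T\big(\psi(s^2L)f,\tilde\psi(s^2L^*)g\big)\frac{ds}s.$$
Tile $\mathbb R^n$ by cubes $J$ of diameter $\tau$, and put $d_J=1+d(0,J)$. If $x\in J$ and $s>\tau$, then $J\subset B(x,s)$. Hence
$$\Big(\int_\tau^T\|\mathbf 1_J\psi(s^2L)f\|^2\frac{ds}s\Big)^{1/2}\le C_\varepsilon w(J)^{1/2}\inf_J\mathcal S_\psi f\le C_\varepsilon\frac{w(J)^{1/2}}{\mu(J)^{1/p}}\le C_\varepsilon d_J^{\,d_0},$$
where $d_0$ depends only on the doubling constants. By (2.5), $\|\mathbf 1_J\tilde\psi(s^2L^*)g\|\le C_\varepsilon d_J^{-2M}$ for $\tau<s<T$. Choose $M$ with $2M>d_0+n$. Summing over $J$ gives $|(f,u)|\le C_\varepsilon$, and so $N_\infty(u;Q)\le C_\varepsilon$. ∎

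### 5.3. Proof of Theorem 3.2(a)

Let $\psi$ and $\beta=2K+1$ be as in Section 4.3. Then $\mathcal S_\psi$ is bounded, and Proposition 5.1 gives $(\mathrm H_p)$. To prove $(\mathrm P_{p,K})$ we work in Setting II.

Let $Q$, $h$, $\varepsilon$ and $f$ be as in Lemma 4.5. Put $I_k=(2^{-k}\sqrt n,\,2^{1-k}\sqrt n)$ and
$$u_k=\frac{c_\psi}{\log2}\int_{I_k}t^{-\beta}\psi(t^2L)f\,\frac{dt}t.$$
There is $k_0=k_0(\varepsilon)$ such that $\|h-u_k\|_{X(Q)}\le\varepsilon$ for $k\ge k_0$.

For $x\in R\in\mathcal D_k(Q)$, let $g_k(x)=2^{-k\beta}[u_k]_R$. When $t\in I_k$, the cube $R$ is contained in $B(x,t)$ and has comparable measure. Therefore $\sum_kg_k^2\lesssim(\mathcal S_\psi f)^2$ a.e. on $Q$. Define
$$b_k=\|g_k\|_{L^p(Q,\mu)}=2^{-k\beta}N_k(u_k;Q).$$
Using $\ell^2\subset\ell^p$ if $p\ge2$, and Minkowski's inequality if $p<2$, we obtain
$$\sum_kb_k^{\max\{p,2\}}\le C_\varepsilon.\tag{5.2}$$
In particular, the hypothesis of Lemma 4.4 holds with $\theta=\beta$. Indeed, take $u=u_k$ for $k\ge k_0$, and take $u=h$ and use (4.2) for $k<k_0$. Thus $\Theta_k\lesssim2^{k\beta}$.

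It remains to make the exponent strictly smaller than $\beta$. Lemma 4.3, applied to $h-u_k$, now gives
$$2^{-k\beta}N_k(h;Q)\le b_k+C\varepsilon,\qquad k\ge k_0.$$
Let $h$ be harmonic in $5Q^*$ with $[h]_{5Q^*}\le1$, and apply this on each cube tiling $3Q$. We get
$$2^{-k\beta}N_k^3(h;Q)\le\tilde b_k+C\varepsilon,\qquad k\ge k_0,$$
where the sequence $(\tilde b_k)$ again satisfies (5.2). Hence there is $k_1=k_1(\varepsilon)\ge1$, independent of $h$ and $Q$, such that $\tilde b_k\le\varepsilon$ for at least one $k\in[k_0,k_1]$. For that $k$, (4.3) gives
$$N_{k_1}(h;Q)\lesssim\Theta_{k_1-k}N_k^3(h;Q)\lesssim\varepsilon2^{k_1\beta}.$$
By (4.4), $\Theta_{k_1}\le C\varepsilon2^{k_1\beta}$, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C_0C\varepsilon\le1/2$, where $C_0$ is the constant in (4.5). Iterating (4.5) yields $\Theta_k\lesssim2^{k(\beta-1/k_1)}$, which is $(\mathrm P_{p,K})$. ∎

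### 5.4. Proof of Theorem 3.2(b)

We have $\mathcal S_{K,\rm P}\le\mathcal S_{K,\rm H}+\mathfrak G_K$ and $\mathrm G_{K,\rm P}\le\mathcal G_{K,\rm P}$. By Theorem 3.1 and (2.9), it suffices to prove
$$\|\mathfrak G_Kf\|_{L^p(\mu)}\lesssim\|\mathcal S_{\rm H}f\|_{L^p(\mu)}.\tag{5.3}$$
By (2.1), $[h]_R\lesssim2^{kn}[h]_Q$ for $R\in\mathcal D_k(Q)$. Combining this bound with $(\mathrm P_{\max\{p,2\},K})$ shows that $(\mathrm P_{q,K})$ holds for some $q>\max\{p,2\}$. Let $\theta<2K+1$ be its exponent. We work in Setting II with $q$ in place of $p$.

Put
$$F(s)=(s^2L)^{K+1}e^{-s^2L}f,\qquad F^\sharp(s)=\sum_{i=0}^D|(s^2L)^iF(s)|.$$
For $0<\alpha\le1$, let $Y_s(y)=[F(s)]_{B(y,\alpha s)}$. Let $Q$ be the cube of side $2s$ centered at $x$, and choose $k$ with $\alpha s<2^{-k}\ell(Q)\le2\alpha s$. If $y\in R\in\mathcal D_k(Q)$, then $Y_s(y)\lesssim[F(s)]_{3R}$. By (4.2) and Lemma 4.3, there is a fixed $\kappa$ such that
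$$\big(\langle Y_s^q\rangle^\mu_{B(x,s)}\big)^{1/q}\lesssim N_k^3(F(s);Q)\lesssim\alpha^{-\theta}[F^\sharp(s)]_{B(x,\kappa s)}.$$

Let $Z_s(x)\ge0$ have norm one in $L^{p'}(\mu;L^2(ds/s))$. Fubini's theorem, doubling and Hölder's inequality give
$$\begin{aligned}\iint Y_sZ_s\,d\mu\frac{ds}s&\lesssim\iint\langle Y_sZ_s\rangle^\mu_{B(x,s)}\,d\mu(x)\frac{ds}s\\&\lesssim\alpha^{-\theta}\iint[F^\sharp(s)]_{B(x,\kappa s)}\,\mathcal M^\mu(Z_s^{q'})(x)^{1/q'}\,d\mu(x)\frac{ds}s.\end{aligned}$$
Since $q'<\min\{p',2\}$, the Fefferman–Stein inequality applies to the last factor. Together with (2.6) and (2.8), this gives
$$\|\mathcal A_\alpha F\|_{L^p(\mu)}\lesssim\alpha^{-\theta}\|\mathcal A_\kappa F^\sharp\|_{L^p(\mu)}\lesssim\alpha^{-\theta}\|\mathcal S_{\rm H}f\|_{L^p(\mu)},\qquad0<\alpha\le1.\tag{5.4}$$

Next we use the identities
$$e^{-t\sqrt z}=\int_0^\infty ze^{-\sigma z}\operatorname{erfc}\Big(\frac t{2\sqrt\sigma}\Big)d\sigma,\qquad e^{-t^2z}=\int_{t^2}^\infty ze^{-\sigma z}d\sigma.$$
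They imply
$$(t^2L)^K(e^{-t\sqrt L}-e^{-t^2L})f=\int_0^\infty m(\alpha)F(t/\alpha)\frac{d\alpha}\alpha,$$
where $m(\alpha)=2\alpha^{2K}\big(\operatorname{erfc}(\alpha/2)-\mathbf 1_{\alpha<1}\big)$ satisfies $|m(\alpha)|\lesssim\alpha^{2K+1}e^{-\alpha^2/4}$. By Minkowski's inequality,
$$\mathfrak G_Kf\le\int_0^\infty|m(\alpha)|\,\mathcal A_\alpha F\,\frac{d\alpha}\alpha.$$
Use (5.4) for $\alpha\le1$, and (2.6) and (2.8) for $\alpha>1$. Since $\theta<2K+1$, the integral converges, and (5.3) follows. ∎

### 5.5. Proof of Theorem 3.3

For (a) we use Setting I and put $b=0$. For (b) we use Setting II and put $b=2K+1$. In both cases $q\ge2$, and
$$\sum_{R\in\mathcal D_j(Q)}a(R)^q\lesssim a(Q)^q,\qquad\frac{a(R)}{a(Q)}\lesssim2^{j(b+1)}\Big(\frac{w(R)}{w(Q)}\Big)^{1/2}\quad\text{for }R\in\mathcal D_j(Q).\tag{5.5}$$
The second inequality restates the hypothesis. The first is trivial in Setting II. In Setting I it follows from Hölder's inequality $a(R)^{p'}\le\int_Rv^{1-p'}dw$ and from $v\in A_p(w)$.

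Let $Q$ be normalized, and let $h$ be harmonic in $3Q$ with $[h]_{3Q}\le1$. If $R_k\in\mathcal D_k(Q)$ has ancestors $R_j$, then (2.2) gives
$$[h]_{R_k}\lesssim[h]_Q+\sum_{j=0}^k2^{-j}[\nabla h]_{R_j}.$$
By the first inequality in (5.5),
$$N_k(h;Q)\lesssim1+\sum_{j=0}^k2^{-j}N_j(\nabla h;Q).\tag{5.6}$$

By (2.3), $\sum_{R\in\mathcal D_j(Q)}w(R)[\nabla h]_R^{2+\delta}\lesssim1$. Given $\lambda>0$, split $\mathcal D_j(Q)$ according to whether $[\nabla h]_R\le\lambda$ or not. Use the first inequality in (5.5) on the first family, and the second inequality together with $q\ge2$ on the other. This gives
$$N_j(\nabla h;Q)\lesssim\lambda+2^{j(b+1)}\Big(\sum_{[\nabla h]_R>\lambda}w(R)[\nabla h]_R^2\Big)^{1/2}\lesssim\lambda+2^{j(b+1)}\lambda^{-\delta/2}.$$
Optimizing in $\lambda$, we get $N_j(\nabla h;Q)\lesssim2^{2j(b+1)/(2+\delta)}$.

If $b=0$, the sum in (5.6) is bounded, and $(\mathrm H_p)$ follows from Lemma 4.2. If $b=2K+1$, the sum is $O(2^{k\theta})$ for some $\theta<b$, which is $(\mathrm P_{p,K})$. ∎

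## 6. Unweighted boundedness for square functions

We now take $v=w^{-1}$, so that $\mu$ is Lebesgue measure. This weight belongs to $A_\infty(w)$, and it belongs to $A_2(w)$ exactly when $w\in RH_2$. Theorems 3.1–3.3 with $p=2$ give the following.

**Corollary 6.1.** *Let $w\in A_2$. If one of the heat square functions, or one of $\mathcal S_{K,\rm P}$ and $\mathcal G_{K,\rm P}$, is bounded on $L^2(\mathbb R^n)$, then $w\in RH_2$. Conversely, let $w\in RH_2$.*

*(a) If $w(R)/w(Q)\lesssim(\ell(R)/\ell(Q))^{n-2}$ for all cubes $R\subset Q$, then all the heat square functions are bounded on $L^2(\mathbb R^n)$.*

*(b) If in addition $w(R)/w(Q)\gtrsim(\ell(R)/\ell(Q))^{n+4K+4}$, then so are the Poisson square functions of index $K$.*

By (2.1), the hypothesis in (a) holds when $w\in RH_{\max\{2,n/2\}}$. The additional hypothesis in (b) holds when $w\in A_{1+(4K+4)/n}$, and hence always when $n\le4K+4$. In particular, for $n\le4$ and $w\in A_2\cap RH_2$, all the square functions of Section 2.3 are bounded on $L^2(\mathbb R^n)$.

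**Corollary 6.2.** *Let $w=|x|^{-\gamma}$ with $-n<\gamma<n$. A given heat square function is bounded on $L^2(\mathbb R^n)$ for every $A$ if and only if $\gamma<n/2$ and $\gamma\le2$. For $\mathcal S_{K,\rm P}$ and $\mathcal G_{K,\rm P}$ the same holds with the additional condition $\gamma\ge-4K-4$.*

*Proof.* We have $w\in RH_2$ if and only if $\gamma<n/2$. Moreover, for $R\subset Q$,
$$\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{n+\max\{-\gamma,0\}}\lesssim\frac{w(R)}{w(Q)}\lesssim\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{n-\max\{\gamma,0\}}.$$
Corollary 6.1 gives the sufficiency of the stated conditions and the necessity of $\gamma<n/2$. It remains to find counterexamples when $2<\gamma<n/2$ and when $\gamma<-4K-4$. In both cases $\nu:=n-\gamma>2$.

For $\varepsilon>0$, let $\zeta=1-\nu/2+\varepsilon+i$. The number
$$\zeta(\zeta+\nu-2)=(\varepsilon+i)^2-(\nu/2-1)^2$$
has positive imaginary part. So there is $b$ with $\operatorname{Re}b>0$ and $(n-1)b^2=\zeta(\zeta+\nu-2)$. Let $\Pi(x)$ be the orthogonal projection onto the direction of $x$, and set
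$$A=b^{-1}\Pi+b(I-\Pi),\qquad h(x)=|x|^{\zeta-1}x_1.\tag{6.1}$$
The matrix $A$ is bounded, uniformly elliptic and symmetric. In polar coordinates, for $x\neq0$,
$$\operatorname{div}(wA\nabla h)=|x|^{-2}wh\,\big(b^{-1}\zeta(\zeta+\nu-2)-b(n-1)\big)=0.$$
Both $|\nabla h|$ and $|h|/|x|$ are $O(|x|^{-\nu/2+\varepsilon})$, so $h\in H^1_{\rm loc}(w)$. Cutting off a test function in $B(0,r)$ produces an error $O(r^{\nu/2-1+\varepsilon})$, which tends to $0$ with $r$. Hence $h$ is $L$-harmonic in every cube. Since $A^*=\bar A$, the function $\bar h$ is $L^*$-harmonic.

Suppose that $\gamma>2$, and take $2\varepsilon\le\gamma-2$. The function $|h|^2w^2$ is homogeneous of degree $-n+2+2\varepsilon-\gamma\le-n$, so it is not integrable near $0$. Thus $(\mathrm H_2)$ fails, and Theorems 3.1 and 3.2(a) show that the square functions in the statement are unbounded.

Suppose that $\gamma<-4K-4$. For $Q=(0,1)^n$ and $R=(0,2^{-k})^n$,
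$$(|R|/|Q|)^{1/2}[h]_R\approx2^{k(-\gamma/2-1-\varepsilon)}.$$
For small $\varepsilon$ the exponent exceeds $2K+1$. Thus $(\mathrm P_{2,K})$ fails, and Theorem 3.2(a) applies. ∎

*Proof of Theorem 1.1.* Part (a) and the positive statements in (b) follow from Corollary 6.1 and the comments after it, with $K=1$. Part (c) is Corollary 6.2. Finally, let $n\ge5$ and $1<s<n/2$, and choose $\gamma$ with $2<\gamma<n/s$. Then $|x|^{-\gamma}\in A_1\cap RH_s$, and by Corollary 6.2 the $L^2(\mathbb R^n)$ estimates fail for some $A$. ∎

We finish with the question left open in [AHM]. Let $w=v=1$. It is proved there that $\mathcal G_{0,\rm P}$ is bounded on $L^p(\mathbb R^n)$ for $p_-(L)<p<p_+(L)^*$, where $q^*=nq/(n-q)$ if $q<n$ and $q^*=\infty$ otherwise. For $p\ge2$, condition $(\mathrm H_p)$ is trivial. So by Theorem 3.2, the exact range of $p\ge2$ is the one where $(\mathrm P_{p,0})$ holds. This range can be strictly larger than $[2,p_+(L)^*)$.

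**Corollary 6.3.** *For $n\ge7$ there is a uniformly elliptic operator $L$ on $\mathbb R^n$ such that $p_+(L)^*<\infty$ and $\mathcal G_{0,\rm P}$ is bounded on $L^p(\mathbb R^n)$ for every $2\le p<\infty$.*

*Proof.* Write $x=(x',x'')\in\mathbb R^3\times\mathbb R^{n-3}$. Let $A_0$ and $h_0$ be given by (6.1) in dimension $3$, with $\gamma=0$ and $\varepsilon<1/14$. Put $A(x)=A_0(x')\oplus I$.

The function $h_0(x')$ is $L$-harmonic, and it is not locally in $L^q$ for $q=3/(\frac12-\varepsilon)<7$. Suppose that $p_+(L)>q$. Then $p_-(L^*)<q'$, so the heat square functions of $L^*$ are bounded on $L^{q'}$ by [CMP, Theorem 3.1]. Our Theorem 3.1, applied to $L^*$, would then give $h_0\in L^q_{\rm loc}$, a contradiction. Hence $p_+(L)<7\le n$, and $p_+(L)^*<\infty$.

Now let $Q=Q'\times Q''$ be normalized, and let $h$ be $L$-harmonic in $3Q$. The matrix $A$ does not depend on $x''$. By difference quotients and Caccioppoli's inequality, each derivative $\partial_{x''}^\alpha h$ belongs to $H^1(Q)$, with norm at most $C_\alpha[h]_{3Q}$. Sobolev's embeddings in $x''$ and then in $x'$ give
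$$\sup_{x''\in Q''}\|h(\cdot,x'')\|_{L^6(Q')}\lesssim[h]_{3Q}.$$
By Hölder's inequality in $x'$, we get $[h]_R\lesssim2^{k/2}[h]_{3Q}$ for all $R\in\mathcal D_k(Q)$. So $(\mathrm P_{p,0})$ holds with $\theta=1/2$ for every $p$, and Theorem 3.2(b) completes the proof. ∎
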